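\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Esp}{\mathbb{E}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}{Definition}
\theoremstyle{remark}
\newtheorem{rk}{Remark}

\title{Probabilistic Schubert Calculus: modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\"urgisser and Lerario introduced the expected number $\delta_{1,n}$ of real lines meeting $2n-2$ random subspaces of codimension two in $\RP^n$. Lerario and Mathis raised the question of the nature of these numbers, which was open already for $\delta_{1,3}=1.7262\ldots$ We answer it for all Schubert problems of lines, in all dimensions. The expected numbers of real solutions of the problems with exactly $\ell$ conditions of odd codimension span a $\Q$-vector space of finite dimension. We prove that this space is exactly the span of $1$ and of $\pi^\ell L(f,1)$, where $f$ runs over an explicit list of weakly holomorphic modular forms of weight $\ell+2$ on $\Gamma_0(4)$. The expected number is rational if $\ell=0$ and lies in $\Q+\Q\,\zeta(3)$ if $\ell=2$. For four lines in space we find
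$$\delta_{1,3}=3-\frac{\pi^4}{2}\,L\big(\eta(2\tau)^{12},1\big)+64\pi^4\,L\Big(\frac{\eta(\tau)^{24}\eta(4\tau)^{24}}{\eta(2\tau)^{36}},1\Big).$$
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Counting real lines at random}
Four independent uniform lines in $\RP^3$ have either no real transversal or two, and the mean is $1.7262\ldots$ This paper starts from the question
\begin{center}\emph{Which numbers does probabilistic Schubert calculus compute?}\end{center}

Let $\G(1,n)$ be the Grassmannian of lines in $\RP^n$. Take a partition $\lambda=(\lambda_1,\lambda_2)$ with $n-1\geq\lambda_1\geq\lambda_2\geq0$, and subspaces $W\subset U\subset\R^{n+1}$ of codimensions $\lambda_1+1$ and $\lambda_2$. The lines that lie in $\mathrm P(U)$ and meet $\mathrm P(W)$ form the \emph{Schubert variety} $\Omega_\lambda$, of codimension $|\lambda|=\lambda_1+\lambda_2$. A \emph{Schubert problem of lines} is a list $\lambda^1,\ldots,\lambda^s$ with $\sum|\lambda^i|=2n-2$. Its expected number of real solutions is
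\[
\delta(\lambda^1,\ldots,\lambda^s):=\Esp\,\#\big(g_1\Omega_{\lambda^1}\cap\cdots\cap g_s\Omega_{\lambda^s}\big),
\]
where the $g_i\in O(n+1)$ are independent and Haar distributed. We abbreviate the partition $(a,0)$ to $a$. The number $\delta_{1,n}:=\delta(1,\ldots,1)$ is the \emph{expected degree} of $\G(1,n)$.

\subsection{What was known}
B\"urgisser and Lerario \cite{BL} defined the expected degree $\delta_{k,n}$ of every real Grassmannian and expressed it through the volume of the Segre zonoid. They found the asymptotics of $\delta_{1,n}$ and noted that the exact value of $\delta_{1,3}$ was unknown. Lerario and Mathis \cite{LM} extended the asymptotics to every fixed $k$, placed these numbers among the periods of Kontsevich and Zagier, and wrote $\delta_{1,n}$ as a one-dimensional integral involving elliptic integrals. They left open which periods these are, including $\delta_{1,3}$, the subject of MathOverflow question 260607. Breiding, B\"urgisser, Lerario and Mathis \cite{BBLM} built a ring that governs random intersections of arbitrary Schubert varieties, and remarked that very little is known about the resulting numbers.

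\subsection{Main Results}
Let $K(x)=\int_0^{\pi/2}(1-x\sin^2\phi)^{-1/2}\dd\phi$ and let $\eta$ be Dedekind's function. For even $\ell\geq2$ and $j\geq0$ put
\[
f_{\ell,j}(\tau):=\eta(\tau)^{8j+16-4\ell}\,\eta(2\tau)^{10\ell-24j-28}\,\eta(4\tau)^{16j+16-4\ell}.
\]
This is a modular form of weight $\ell+2$ on $\Gamma_0(4)$. It vanishes at the cusps $\infty$ and $0$, and it is \emph{weakly holomorphic}: it may have a pole at the cusp $1/2$. For such a form we use the convergent integral
\[
L(f,z):=\frac{(2\pi)^z}{\Gamma(z)}\int_0^\infty f(it)\,t^{z-1}\dd t,
\]
which is the usual $L$-function when $f$ has no pole.

In a Schubert problem of lines, the number of conditions of odd codimension is even. Let $\cS_\ell\subset\R$ be the $\Q$-span of the numbers $\delta(\lambda^1,\ldots,\lambda^s)$ over all problems, in all dimensions $n$, with exactly $\ell$ such conditions. Our main result determines this space.

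\begin{thm}\label{thm:main}
We have $\cS_0=\Q$, and for every even $\ell\geq2$
\[
\cS_\ell\;=\;\Q+\sum_{j=0}^{\ell-2}\Q\int_0^1x^jK(x)^\ell\,\dd x\;=\;\Q+\sum_{j=0}^{\ell-2}\Q\,\pi^\ell L(f_{\ell,j},1).
\]
\end{thm}

Thus $\ell$ constants suffice for infinitely many problems, whatever the ambient dimension and the number of even conditions. For each problem the proof gives the rational coefficients by a finite computation. Conversely, each of these $L$-values is a rational combination of expected numbers of real lines.

\begin{cor}\label{cor:main}
\begin{enumerate}
\item If all conditions have even codimension, the expected number of real solutions is rational.
\item If exactly two have odd codimension, it lies in $\Q+\Q\,\zeta(3)$. It is irrational for infinitely many such problems.
\item For even $\ell\geq2$, the space $\cS_\ell$ contains $\zeta(\ell+1)$. It also contains $L(f,\ell+1)$ for every cusp form $f$ of weight $\ell+2$ on $\Gamma_0(4)$ with rational Fourier coefficients.
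\end{enumerate}
\end{cor}

For instance $L(\Delta,11)\in\cS_{10}$, where $\Delta$ is Ramanujan's cusp form. The expected number of real lines meeting two random lines and two random planes in $\RP^4$ is
\begin{equation}\label{eq:apery}
\delta(2,2,1,1)=\frac{118+175\,\zeta(3)}{192}=1.7102\ldots
\end{equation}
The first cusp form on $\Gamma_0(4)$ has weight $6$, and it is the one that governs four lines.

\begin{thm}[Four lines]\label{thm:four}
Let $f=\eta(2\tau)^{12}$ and $f^*=\eta(\tau)^{24}\eta(4\tau)^{24}/\eta(2\tau)^{36}$. Then
\[
\delta_{1,3}=3-\frac12\int_0^1(1-8x+8x^2)K(x)^4\,\dd x=3-\frac{\pi^4}{2}L(f,1)+64\pi^4L(f^*,1).
\]
\end{thm}

For every $n\geq3$, the proof of Theorem~\ref{thm:main} produces a definite $r_n\in\Q$ and a definite rational combination $f_n$ of the forms $f_{2n-2,j}$ (Definition~\ref{df:form}).

\begin{thm}[The expected degree]\label{thm:edeg}
For every $n\geq3$ we have
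\[
\delta_{1,n}=r_n+\pi^{2n-2}L(f_n,1).
\]
The form $f_n$, of weight $2n$, is nonzero, and its constant term vanishes at all three cusps.
\end{thm}

So $f_n$ is a weakly holomorphic \emph{cusp} form, and the modular term can never be removed by integration by parts. Integrals of such forms are the periods and quasi-periods of cusp forms; see \cite{BFK,BH} for the theory in level one.

\begin{rk}
The proof of Theorem~\ref{thm:main} has three steps. First we write every expected count as a single integral built from three Toeplitz determinants (Theorem~\ref{thm:line}). An even condition contributes a rational function to the integrand, and an odd condition contributes one elliptic integral. Next we reduce the integrand modulo derivatives and control the boundary terms. Finally we show that the reduced integrands span all the moments, by studying a singularity of the generating function of the problems $(1,\ldots,1,2,\ldots,2)$.

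Some of the tools are borrowed. The Kac--Rice formula was used to count real lines in \cite{BLLP}. Relations between moments of elliptic integrals, and their conversion into $L$-values, appear in \cite{Wan,RWZ}.
\end{rk}

\begin{rk}
Our results concern lines and, by duality, subspaces of codimension two. The other Grassmannians remain open. We do not prove that the generators of $\cS_\ell$ are linearly independent for $\ell\geq4$, nor that $\delta_{1,3}$ is irrational.
\end{rk}

\subsection{Structure of the paper}
Section~\ref{sec:prel} collects what we need on special functions and simplifies the Schubert problems. Section~\ref{sec:line} establishes the line integral. Theorem~\ref{thm:main} and its corollary are proved in Section~\ref{sec:periods}, and Theorems~\ref{thm:four} and~\ref{thm:edeg} in Section~\ref{sec:edeg}.

\section{Preliminaries}\label{sec:prel}

\subsection{Elliptic integrals}
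For the classical facts below see \cite[Chapters 15 and 19]{DLMF}. Let $E(x)=\int_0^{\pi/2}(1-x\sin^2\phi)^{1/2}\dd\phi$ and $B:=E-(1-x)K$. The pair $v_0:=(K,B)$ solves the regular singular system
\begin{equation}\label{eq:system}
K'=\frac{B}{2x(1-x)},\qquad B'=\frac K2 .
\end{equation}
It is holomorphic at $x=0$. A second solution has the form
\[
\tilde v=v_0\log x+\hat v,
\]
with $\hat v$ holomorphic at $0$. The picture at $x=1$ is the same, and the holomorphic solution $v_1$ there has first component $K(1-x)$. With $y=1-x$ we have \cite[19.12.1]{DLMF}
\begin{equation}\label{eq:atone}
K,\,B\in\Q[[y]]+\Q[[y]]\log(16/y),\qquad K\sim\tfrac12\log(16/y).
\end{equation}

Let $R=\Q[x,\frac1x,\frac1{1-x}]$ and
\[
\cM_\ell:=\bigoplus_{i=0}^\ell R\,B^iK^{\ell-i}.
\]
This module is stable under differentiation. The functions $K$ and $B$ are algebraically independent over $\C(x)$, because the monodromy group of \eqref{eq:system} is Zariski dense in $\mathrm{SL}_2$. Hence in any $I\in\cM_\ell$ we may replace $(K,B)$ by another pair of functions $v$. We denote the result by $I[v^\ell]$, and we define $I[\sigma]$ by polarization for any symmetric tensor $\sigma$ of degree $\ell$ in such pairs. If $\sigma$ is a symmetric tensor of \emph{solutions} with constant coefficients, then $(I[\sigma])'=I'[\sigma]$.

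\begin{lemma}[Normal form]\label{lem:normal}
Let $\ell\geq2$. Every $I\in\cM_\ell$ can be written uniquely as
\[
I=\Pi'+\Big(\frac\alpha x+\frac\beta{1-x}+p(x)\Big)K^\ell
\]
with $\Pi\in\cM_\ell$, $\alpha,\beta\in\Q$ and $p\in\Q[x]$ of degree at most $\ell-2$.
\end{lemma}

\begin{proof}
If $\Pi=\sum g_iB^iK^{\ell-i}$, the coefficient of $B^iK^{\ell-i}$ in $\Pi'$ is
\begin{equation}\label{eq:rec}
g_i'+\frac{i+1}2\,g_{i+1}+\frac{\ell-i+1}{2x(1-x)}\,g_{i-1}.
\end{equation}
Given $g_\ell$, there is a unique choice of $g_{\ell-1},\ldots,g_0\in R$ that gives these coefficients prescribed values for $i=\ell,\ldots,1$. So every $I$ is congruent to an element of $RK^\ell$ modulo derivatives. The derivatives that lie in $RK^\ell$ are the elements $\mathcal D(g)K^\ell$, where $\mathcal D(g):=g_0'+g_1/2$ is obtained by taking $g_\ell=g$ and making \eqref{eq:rec} vanish for $i\geq1$.

The recursion shows that $\mathcal D$ creates no pole at $0$ or $1$. If $g$ has a pole of order $k\geq1$ at one of these points, then so does every $g_i$, and $\mathcal D(g)$ has a pole of order exactly $k+1$.

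Now let $g$ be a polynomial of degree $k\geq0$. Then $\deg g_i\leq k+\ell-i$ and $\deg\mathcal D(g)\leq k+\ell-1$. We claim that the last inequality is an equality. Otherwise, let $b_i$ be the coefficient of $x^{k+\ell-i}$ in $g_i$. By \eqref{eq:rec}, the nonzero binary form $\sum b_iX^iY^{\ell-i}$ would be killed by
\[
k+Y\partial_Y+\tfrac12Y\partial_X-\tfrac12X\partial_Y .
\]
On linear forms the derivation in this expression has the double eigenvalue $\frac12$. So on forms of degree $\ell$ the operator has the single eigenvalue $k+\ell/2\neq0$, a contradiction.

Subtracting suitable $\mathcal D(g)$, we can therefore remove all multiple poles and then all powers $x^j$ with $j\geq\ell-1$. This gives existence. For $g\neq0$, either $\mathcal D(g)$ has a multiple pole or it is a polynomial of degree at least $\ell-1$. This gives uniqueness.
\end{proof}

\subsection{Laplace coefficients}
Throughout the paper $\rho^2=x$. For an integer $a\geq1$ and $0\leq\rho<1$, consider the measure
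\[
\dd\omega_a(\xi):=\Big(\frac{1-x}{|1-\rho\xi|^2}\Big)^{a/2+1}\dd\xi
\]
on the unit circle, where $\dd\xi$ is the uniform probability measure. Put $w_{a,j}:=\int\xi^j\dd\omega_a=w_{a,-j}$. The binomial series and Euler's transformation give, for $j\geq0$,
\begin{equation}\label{eq:w}
w_{a,j}=\frac{(a/2+1)_j}{j!}\,\frac{\rho^j}{(1-x)^{a/2}}\,F_{a,j},\qquad F_{a,j}:={}_2F_1\big(-\tfrac a2,\,j-\tfrac a2;\,j+1;\,x\big).
\end{equation}
We also set
\[
\gamma_a:=\frac{\sqrt\pi\,\Gamma(\frac a2+1)}{\Gamma(\frac{a+1}2)} .
\]
This number lies in $\Q$ if $a$ is even and in $\Q\pi$ if $a$ is odd.

\begin{lemma}\label{lem:laplace}
If $a$ is even, then $\gamma_aF_{a,j}\in\Q[x]$. If $a$ is odd, then $\gamma_aF_{a,j}\in\cM_1$, and $F_{a,j}[\hat v]$ has a pole of order at most $j$ at $x=0$.
\end{lemma}

\begin{proof}
For even $a$ the series terminates. For odd $a$ we start from $\frac2\pi K={}_2F_1(\frac12,\frac12;1;x)$. Gauss's differential contiguous relations \cite[\S15.5]{DLMF} move an upper parameter by $\pm1$, or raise the lower one by $1$. When the upper parameters lie in $\frac12+\Z$ and the lower one is a positive integer, they do so by first order operators with coefficients in $R$. Hence $\pi F_{a,j}\in\cM_1$.

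The hypergeometric equation of $F_{a,j}$ is then an identity in $\cM_1$, so $F_{a,j}[\tilde v]=F_{a,j}\log x+F_{a,j}[\hat v]$ solves it too. Its exponents at $0$ are $0$ and $-j$, which bounds the pole.
\end{proof}

With $\kappa=2/(\pi\sqrt{1-x})$ and $\mu_j:=w_{1,j}$, the first cases are
\begin{equation}\label{eq:mu}
\mu_0=\kappa(E+B),\qquad\mu_1=\kappa\Big(\rho E+\frac B\rho\Big),\qquad\mu_2=\kappa\Big((2x-1)E+\Big(\frac2x-1\Big)B\Big),
\end{equation}
\begin{equation}\label{eq:wtwo}
w_{2,j}=\rho^j\,\frac{(j+1)-(j-1)x}{1-x}\qquad(j\geq0).
\end{equation}

\subsection{Modular forms of level four}\label{sec:modular}
Let $q=e^{2\pi i\tau}$ and
\[
\theta=\sum_{k\in\Z}q^{k^2}=\frac{\eta(2\tau)^5}{\eta(\tau)^2\eta(4\tau)^2},\qquad
x=\frac{16\,\eta(\tau)^8\eta(4\tau)^{16}}{\eta(2\tau)^{24}},\qquad
1-x=\frac{\eta(\tau)^{16}\eta(4\tau)^8}{\eta(2\tau)^{24}}.
\]
The function $x$ is a Hauptmodul for $\Gamma_0(4)$. It takes the values $0,1,\infty$ at the cusps $\infty,0,\frac12$ and maps the imaginary axis onto $(0,1)$. The form $\theta^4$ has weight $2$, and its only zero is a simple one at $\frac12$. Jacobi's identities \cite{BB} read
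\[
K(x)=\frac\pi2\theta^2,\qquad q\frac{\dd x}{\dd q}=x(1-x)\theta^4 .
\]
For a polynomial $p$ put $f_p:=p(x)\,x(1-x)\,\theta^{2\ell+4}$. Changing variables gives
\begin{equation}\label{eq:mellin}
\int_0^1p(x)K^\ell\,\dd x=\Big(\frac\pi2\Big)^\ell L(f_p,1),\qquad f_{x^j}=16^{j+1}f_{\ell,j}.
\end{equation}
This already proves the second equality in Theorem~\ref{thm:main}. From $x(i/4t)=1-x(it)$ and $\theta(i/4t)^2=2t\,\theta(it)^2$ we also get
\begin{equation}\label{eq:fricke}
L(f_p,\ell+1)=\frac{2^\ell}{\ell!}\int_0^1p(1-x)K^\ell\,\dd x .
\end{equation}

\subsection{Reduced problems}
\begin{df}
A \emph{reduced problem} is a list of integers $a=(a_1,\ldots,a_s)$ with $\sum a_i=2m$ and $1\leq a_i\leq m-1$. We regard it as a Schubert problem in $\G(1,m+1)$.
\end{df}

The geometry in the next lemma is classical; see \cite[Lemma 2.3]{So}.

\begin{lemma}\label{lem:reduce}
For any Schubert problem of lines, either $\delta(\lambda^1,\ldots,\lambda^s)\in\{0,1\}$, or it equals $\delta(a)$ for a reduced problem $a$ with the same number of odd conditions.
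\end{lemma}

\begin{proof}
Let $W_i\subset U_i$ be the random flags, and condition on the $U_i$. All solutions lie in $U=\bigcap U_i$, which almost surely has dimension $m+2$, where $m=n-1-\sum\lambda^i_2$. Put $a_i=\lambda^i_1-\lambda^i_2$. Then $\sum a_i=2m$ and $a_i\equiv|\lambda^i|$ modulo $2$.

If some $a_i>m$, then almost surely $W_i\cap U=0$ and there is no solution. Otherwise the $W_i\cap U$ are independent uniform subspaces of $U$ of codimensions $a_i+1$. If some $a_i=m$, the line passes through a given point. The other conditions are then linear, and there is exactly one solution. In the remaining case we discard the vacuous conditions $a_i=0$.
\end{proof}

\section{A Line Integral for every Schubert problem}\label{sec:line}

Given variables $t_1,\ldots,t_s$ and points $\xi_1,\ldots,\xi_s$ of the unit circle, put $d_{ij}=|\xi_i-\xi_j|^2$ and
\[
T_1=\sum_it_i,\qquad T_2=\sum_{i<j}t_it_j\,d_{ij},\qquad T_3=\sum_{i<j<k}t_it_jt_k\,d_{ij}d_{ik}d_{jk}.
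\]
By the Cauchy--Binet formula, these are the Toeplitz determinants of the moments $c_j=\sum_it_i\xi_i^j$:
\begin{equation}\label{eq:toeplitz}
T_1=c_0,\qquad T_2=c_0^2-|c_1|^2,\qquad T_3=c_0^3-2c_0|c_1|^2-c_0|c_2|^2+2\operatorname{Re}(c_1^2\bar c_2).
\end{equation}
Write $[t^a]$ for the coefficient of $t_1^{a_1}\cdots t_s^{a_s}$. For positive integers $a_i$ with $\sum a_i=2m\geq4$, define
\[
\Phi_a(\xi):=[t^a]\,T_1T_2^{m-2}T_3=\sum_{j\in\Z^s}n_j\,\xi_1^{j_1}\cdots\xi_s^{j_s}.
\]
The sum is finite and the $n_j$ are integers. Since $\Phi_a$ is invariant under rotations, $n_j=0$ unless $\sum j_i=0$. Finally let
\begin{equation}\label{eq:Ia}
I_a(x):=\frac{C_a}{(1-x)^2}\int\Phi_a\,\dd\omega_{a_1}\cdots\dd\omega_{a_s}=\frac{C_a}{(1-x)^2}\sum_jn_j\prod_{i=1}^sw_{a_i,j_i},
\end{equation}
where
\[
C_a:=\frac{\prod_ia_i!\,\gamma_{a_i}}{2m\cdot m!\,(m-2)!\,4^m}.
\]
Note that $I_a\geq0$ on $[0,1)$.

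\begin{thm}\label{thm:line}
For every reduced problem, $\delta(a)=\int_0^1I_a(x)\,\dd x$.
\end{thm}

We use the Kac--Rice formula \cite[Chapter 6]{AW} in the following form. Let $F$ be a smooth Gaussian section of a Euclidean bundle of rank $d$ over a Riemannian manifold of dimension $d$, and suppose that each $F(P)$ has a density $\varphi_P$. Then for a continuous weight $\psi=\psi(P,DF(P))\geq0$,
\[
\Esp\sum_{F(P)=0}\psi=\int\varphi_P(0)\,\Esp\big[\psi\,|\det DF(P)|\ \big|\ F(P)=0\big]\,\dd P .
\]

Let $u_1,\ldots,u_s$ be independent uniform unit vectors in $\R^2$. Let $M$ be the $2m\times2m$ matrix that has, for each $i$, exactly $a_i$ rows of the form $u_i\otimes g\in\R^{2\times m}$. Here each row has its own independent standard Gaussian vector $g\in\R^m$. The next lemma is an instance of the integral geometry of \cite{BL,BBLM}. We prove it directly because we need the constant.

\begin{lemma}\label{lem:det}
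We have $\delta(a)=\dfrac{\gamma_{a_1}\cdots\gamma_{a_s}}{m!}\,\Esp|\det M|$.
\end{lemma}

\begin{proof}
Write $W_i=\ker A_i$, where the $A_i$ are independent standard Gaussian $(a_i+1)\times(m+2)$ matrices. Consider the manifold of tuples $(\Lambda,[u_1],\ldots,[u_s])$, where $\Lambda\subset\R^{m+2}$ is a $2$-plane and $[u_i]\in\mathrm P(\Lambda)$. Its dimension is $2m+s$ and its volume is $\pi^s\,|\G(1,m+1)|=\pi^s(2\pi)^m/m!$. By a dimension count, almost surely no solution $\Lambda$ is contained in any $W_i$. So the solutions correspond bijectively to the zeros of the section $(A_iu_i)_i$. Its density at $0$ is $\prod_i(2\pi)^{-(a_i+1)/2}$.

The derivative of this section is
\[
(X,\vartheta)\in\operatorname{Hom}(\Lambda,\Lambda^\perp)\times\R^s\ \longmapsto\ \big(A_iXu_i+\vartheta_iA_iu_i^\perp\big)_i,
\]
and $A_iu_i$, $A_iu_i^\perp$, $A_i|_{\Lambda^\perp}$ are independent. Project the $i$th component onto the orthogonal complement of $A_iu_i^\perp$. The conditional expectation of the Jacobian becomes $\Esp|\det M|\cdot\prod_i\Esp|A_iu_i^\perp|$. It remains to observe that
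\[
\pi\,(2\pi)^{-(a_i+1)/2}\,\Esp|A_iu_i^\perp|=(2\pi)^{-a_i/2}\gamma_{a_i}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
\emph{Step 1: an integral over the sphere.} Fix pairwise non-parallel $u_i$, and let $r_1,\ldots,r_{2m}$ be the rows of $M$ in any order. Almost surely no matrix $b\otimes b'$ of rank one is orthogonal to $r_2,\ldots,r_{2m}$. Indeed $b$ is orthogonal to at most one $u_i$, and $a_i\leq m-1$, so $b'$ would be orthogonal to at least $m$ of the vectors $g$.

For $X\in\R^{2\times m}$ of rank two, put
\[
h_i(X)=|X^Tu_i|,\qquad\nu_i=\frac{X^Tu_i}{h_i},\qquad H_i=\frac1{h_i}\,u_iu_i^T\otimes(1-\nu_i\nu_i^T).
\]
Then $H_i$ is the Hessian of $h_i$, and $H_iX=0$. For a row $r$ of the $i$th block, $\langle r,X\rangle$ has variance $h_i^2$. Given $\langle r,X\rangle=0$, the row has covariance $h_iH_i$. Set $h=\sum t_ih_i$ and $H=\sum t_iH_i$, and define the scalar $\mathcal J(X)$ by
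\[
\operatorname{adj}H=\mathcal J(X)\,X\otimes X .
\]
Thus $|X|^2\mathcal J(X)$ is the determinant of $H$ on $X^\perp$.

If $X$ is a unit vector orthogonal to $r_2,\ldots,r_{2m}$, then $|\det M|=|\langle r_1,X\rangle|\cdot|\det_{X^\perp}(r_2,\ldots,r_{2m})|$. We condition on $r_1$ and apply the Kac--Rice formula, with this weight, to the field $(\langle r_k,X\rangle)_{k\geq2}$ on the rank two part of the sphere. The sum over the zeros is $2|\det M|$. For independent rows with second moment matrices $\Sigma_k$, the expected squared determinant is the coefficient of $\prod z_k$ in $\det(\sum z_k\Sigma_k)$. Hence, if $r_1$ belongs to the $i$th block,
\[
\Esp\big[|\det M|\ \big|\ u\big]=(2\pi)^{-m}\,\frac{a!}{a_i}\int_{S^{2m-1}}[t^a]\,(t_ih_i\mathcal J),\qquad a!:=\prod_k a_k! .
\]
Averaging over $i$ with weights $a_i/2m$ gives
\begin{equation}\label{eq:sphere}
\Esp\big[|\det M|\ \big|\ u\big]=\frac{a!}{2m\,(2\pi)^m}\int_{S^{2m-1}}[t^a]\,(h\mathcal J).
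\end{equation}

\emph{Step 2: singular values.} The function $f=\Esp_u[t^a](h\mathcal J)$ is homogeneous of degree $-2m$ and invariant under $O(2)\times O(m)$. Let $X_0=(1_2\,|\,0)$ and $D_r=\operatorname{diag}(e^{r/2},e^{-r/2})$. In terms of singular values, Lebesgue measure has density proportional to $(s_1s_2)^{m-2}|s_1^2-s_2^2|$. Therefore
\begin{equation}\label{eq:svd}
\int_{S^{2m-1}}f=\frac{2(2\pi)^m}{(m-2)!}\int_0^\infty f(D_rX_0)\sinh r\,\dd r,
\end{equation}
where the constant is found by testing on $|X|^{-2m}$. With $\rho=\tanh(r/2)$ we have $\sinh r\,\dd r=2\,\dd x/(1-x)^2$.

\emph{Step 3: the Hessian.} Since $\det D_r=1$, the value of $h\mathcal J$ at $D_rX_0$ equals its value at $X_0$ computed with the vectors $D_ru_i$ in place of $u_i$. Write $D_ru_i=h_ie_i$ with $e_i=(\cos\phi_i,\sin\phi_i)$, and put $\xi_i=e^{2\sqrt{-1}\phi_i}$. In this step the $T_k$ are evaluated at the variables $t_ih_i$, so that $h=T_1$.

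At $X_0$, the matrix $H$ acts on each of the last $m-2$ columns by $\sum t_ih_ie_ie_i^T$, whose determinant is $T_2/4$. On the first two columns it is the sum of $t_ih_i$ times the orthogonal projection onto $e_i\otimes e_i^\perp$. These are traceless matrices, and in a suitable orthonormal basis of the traceless matrices
\[
e_i\otimes e_i^\perp=\tfrac1{\sqrt2}\,(1,\cos2\phi_i,\sin2\phi_i).
\]
Three such vectors have squared determinant $d_{ij}d_{ik}d_{jk}/32$. So this block contributes $T_3/32$. As $|X_0|^2=2$, we obtain
\[
[t^a]\,(h\mathcal J)=4^{-m-1}\,\Phi_a(\xi)\prod_ih_i^{a_i}.
\]

Finally $h_i^{-2}=|D_r^{-1}e_i|^2=|1-\rho\xi_i|^2/(1-x)$, and for uniform $u_i$ the law of $\xi_i$ is $h_i^2\,\dd\xi_i$. Thus $f(D_rX_0)=4^{-m-1}\int\Phi_a\,\dd\omega_{a_1}\cdots\dd\omega_{a_s}$. The theorem follows from \eqref{eq:sphere}, \eqref{eq:svd} and Lemma~\ref{lem:det}.
\end{proof}

\begin{rk}
As a check on the constant, \eqref{eq:wtwo} gives $I_{(2,2,2)}=(4-2x)/3$, whose integral is $1$. Indeed three general lines in $\RP^4$ have exactly one transversal.
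\end{rk}

\section{Periods}\label{sec:periods}

\subsection{From Schubert problems to moments}
Let $\ell$ be the number of odd entries of $a$.

\begin{lemma}\label{lem:Ia}
The function $I_a$ lies in $\cM_\ell$ and is holomorphic at $x=0$. If $\ell\geq2$, then $I_a[v_0^{\ell-1}\hat v]$ is also holomorphic at $x=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:w} and \eqref{eq:Ia}, $I_a$ is a rational combination of products
\[
x^k(1-x)^{-m-2}\prod_i\gamma_{a_i}F_{a_i,|j_i|},\qquad k=\tfrac12\sum_i|j_i| .
\]
Because $\sum j_i=0$, the number $k$ is an integer and $k\geq|j_i|$ for each $i$. Now apply Lemma~\ref{lem:laplace}. In $I_a[v_0^{\ell-1}\hat v]$ only one factor at a time is evaluated on $\hat v$, and $x^k$ cancels its pole.
\end{proof}

\begin{prop}\label{prop:inclusion}
Let $a$ be a reduced problem. If $\ell=0$, then $\delta(a)\in\Q$. If $\ell\geq2$, the normal form of $I_a$ is $\Pi_a'+p_aK^\ell$ with $p_a$ a polynomial. Moreover $r_a:=\lim_{x\to1}\Pi_a(x)$ exists and is rational, and
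\[
\delta(a)=r_a+\int_0^1p_aK^\ell\,\dd x .
\]
\end{prop}

\begin{proof}
The number of solutions is almost surely at most the complex count, so $I_a$ is integrable by Theorem~\ref{thm:line}. If $\ell=0$, then $I_a$ is an integrable element of $R$, hence a polynomial with rational coefficients.

Let $\ell\geq2$ and write $I_a$ as in Lemma~\ref{lem:normal}. At $x=0$ the function $I_a$ is holomorphic and $\Pi$ is meromorphic. Taking residues gives $\alpha=0$, and then $\Pi$ is holomorphic at $0$.

At $x=1$, by \eqref{eq:atone}, each element of $\cM_\ell$ is a polynomial of degree at most $\ell$ in $\log(16/y)$ with coefficients in $\Q((y))$. The term $y^{-1}\log^\ell(16/y)$ cannot occur in $\Pi'$, and it does not occur in the integrable function $I_a$. So $\beta=0$. It follows that $\Pi'$ is integrable and $\Pi$ has a limit at $1$. This limit is the constant term of the expansion of $\Pi$, so it is rational.

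It remains to show that $\Pi(0)=0$. We differentiate $\Pi[v_0^{\ell-1}\tilde v]=\Pi\log x+\Pi[v_0^{\ell-1}\hat v]$ and compare the terms without logarithm:
\[
(I_a-p_aK^\ell)[v_0^{\ell-1}\hat v]=\frac\Pi x+\big(\Pi[v_0^{\ell-1}\hat v]\big)' .
\]
The left side is holomorphic at $0$ by Lemma~\ref{lem:Ia}. The residue of the right side is $\Pi(0)$.
\end{proof}

\begin{df}\label{df:form}
The \emph{modular form of the reduced problem} $a$ is $f_a:=2^{-\ell}f_{p_a}$. By \eqref{eq:mellin},
\[
\delta(a)=r_a+\pi^\ell L(f_a,1).
\]
When $a$ consists of $2n-2$ ones we write $r_n$, $p_n$ and $f_n$.
\end{df}

\subsection{From moments to Schubert problems}
We now show that conditions of codimensions one and two already produce all the moments.

\begin{prop}\label{prop:span}
Let $\ell\geq2$ be even and $m_0\geq\max(3,\ell/2)$. For $m\geq m_0$, let $a(m)$ consist of $\ell$ ones and $m-\ell/2$ twos. Then the $p_{a(m)}$ span the space of rational polynomials of degree at most $\ell-2$.
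\end{prop}

\begin{proof}
Let $\Psi$ be a linear functional on $\cM_\ell\otimes\C$ that kills all derivatives and all $I_{a(m)}$ with $m\geq m_0$. By the uniqueness in Lemma~\ref{lem:normal}, it suffices to show that $\Psi(pK^\ell)=0$ for every polynomial $p$.

\smallskip
\emph{Step 1: $\Psi$ is a contour integral.} The system \eqref{eq:system} is regular singular. By the comparison theorem \cite[II.6.2]{De}, the quotient of $\cM_\ell\otimes\C$ by derivatives is therefore dual to the first homology of $\C\setminus\{0,1\}$ with coefficients in the $\ell$th symmetric power of the local system of solutions. Take loops $\cC_0$ and $\cC_1$ that start at some $x_0\in(0,1)$, follow the real axis, turn once around $0$ or $1$ respectively, and come back. Then
\[
\Psi(I)=\int_{\cC_0}I[\sigma_0]\,\dd x+\int_{\cC_1}I[\sigma_1]\,\dd x,\qquad(N_0-1)\sigma_0+(N_1-1)\sigma_1=0 .
\]
Here $\sigma_0,\sigma_1$ are symmetric tensors of solutions on $(0,1)$, and $N_0,N_1$ are the monodromies. The base point $x_0$ may be taken as small as we like.

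Write $\sigma_0=\sum_kb_k\,v_0^{\ell-k}\tilde v^k$. Suppose first that $b_k=0$ for all $k\geq1$. Then $\sigma_1$ is fixed by $N_1$, so it is a multiple of $v_1^\ell$. In this case $\Psi(pK^\ell)=0$ by Cauchy's theorem. We therefore assume that the largest $d$ with $b_d\neq0$ satisfies $d\geq1$, normalize $b_d=1$, and look for a contradiction.

\smallskip
\emph{Step 2: a generating function.} By \eqref{eq:toeplitz} we may view the $T_k$ as polynomials in
\[
c=(c_0,\operatorname{Re}c_1,\operatorname{Im}c_1,\operatorname{Re}c_2,\operatorname{Im}c_2)\in\R^5 .
\]
Let $e(\xi)=(1,\operatorname{Re}\xi,\operatorname{Im}\xi,\operatorname{Re}\xi^2,\operatorname{Im}\xi^2)$ and
\[
\mu=\int e\,\dd\omega_1=(\mu_0,\mu_1,0,\mu_2,0),\qquad\Sigma=\int ee^T\dd\omega_2 .
\]
Taking $[t^a]$ amounts to applying $\prod_i\partial_{e(\xi_i)}^{a_i}/a_i!$. After integration in $\xi_i$, each entry $1$ gives the operator $\partial_\mu$ and each entry $2$ gives $\frac12\sum\Sigma_{kl}\partial_k\partial_l$. Let now $c$ be a centered Gaussian vector with covariance $\Sigma$. By Wick's formula
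\[
\mathcal I_m:=(1-x)^{-2}\,\Esp\big[\partial_\mu^\ell(T_1T_2^{m-2}T_3)(c)\big]\qquad(m\geq2)
\]
is a positive constant times $I_{a(m)}$ when $2m\geq\ell$, and it is zero otherwise.

Write $T_2=c^TJc$ with $J=\operatorname{diag}(1,-1,-1,0,0)$, and define the polynomial $Q:=e^{-zT_2}\partial_\mu^\ell(T_1T_3e^{zT_2})$. For small $z$, Gaussian integration gives
\begin{equation}\label{eq:G}
G:=\sum_{m\geq2}\frac{z^{m-2}}{(m-2)!}\,\mathcal I_m=\frac{\langle Q\rangle}{(1-x)^2\sqrt D}.
\end{equation}
Here $D=\det(1-2zJ\Sigma)$, and $\langle\,\cdot\,\rangle$ is computed by Wick's formula with covariance $\Sigma^z:=\Sigma(1-2zJ\Sigma)^{-1}$. From \eqref{eq:wtwo} we find
\[
D=\big(1-z(1+2z)(1-x)\big)\big(1+z(1-x)\big).
\]
The entries of $\Sigma$ lie in $\Q[\rho,\frac1{1-x}]$, and \eqref{eq:G} is even in $\rho$, as one sees by changing $c_1$ to $-c_1$. So $G$ is a half-integer power of $D$ times a polynomial in $z$ with coefficients in $\cM_\ell\otimes\C$.

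For $0<z<\frac12$ define $\varepsilon>0$ by $z(1+2z)=1/(1+\varepsilon)$. The first factor of $D$ is $(x+\varepsilon)/(1+\varepsilon)$, so $\sqrt D$ is holomorphic and nonzero for $x\notin(-\infty,-\varepsilon]\cup[3,\infty)$. We let $\cC_0$ turn around $0$ on the circle $|x|=\varepsilon/2$, or on any smaller one. Then
\[
g(z):=\int_{\cC_0}G[\sigma_0]\,\dd x+\int_{\cC_1}G[\sigma_1]\,\dd x
\]
is analytic on $[0,\frac12)$, with Taylor coefficients $\Psi(\mathcal I_m)/(m-2)!$ at $0$. Hence $g$ is a polynomial. As $z\to\frac12$, that is, as $\varepsilon\to0$, the integral over $\cC_1$ stays bounded. We will show that the integral over $\cC_0$ does not.

\smallskip
\emph{Step 3: estimates.} Let $x_0$ and $\varepsilon$ be small. Suppose that $|x|\leq\varepsilon/2$ or $x\in[0,x_0]$, and put $\varrho:=|x|+\varepsilon$. Then $|D|\asymp\varrho$.

The matrix $P=(\Sigma^z)^{-1}=\Sigma^{-1}-2zJ$ equals $\operatorname{diag}(0,3,3,2,2)$ at $(z,\rho)=(\frac12,0)$. Its off-diagonal entries are $O(|\rho|)$, its entry $P_{00}$ is $O(\varrho)$, and $|\det P|\asymp\varrho$. Cramer's rule gives
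\[
|\Sigma^z_{00}|\asymp\varrho^{-1},\qquad\Sigma^z_{0k}=O(\varrho^{-1/2}),\qquad\Sigma^z_{kl}=O(1)\qquad(k,l\neq0).
\]
So $\langle\,\cdot\,\rangle$ is $O(\varrho^{-k/2})$ on a monomial of degree $k$ in $c_0$.

Consider the coefficient of $\mu_0^{i_0}\mu_1^{i_1}\mu_2^{i_2}$ in $Q$, where $i_0+i_1+i_2=\ell$. By \eqref{eq:toeplitz}, its degree in $c_0$ is at most $i_0+4$ if $i_2=0$ and at most $i_0+2$ if $i_2\in\{1,2\}$. It vanishes if $i_2>2$. On $\cC_0$ we have $|x|\asymp\varrho$, so by \eqref{eq:mu} both $\mu_j$ and $\mu_j[\hat v]$ are $O(\varrho^{-j/2})$. Taking $\sqrt D$ into account, with $\nu:=(\ell+5)/2$ we get
\begin{equation}\label{eq:upper}
G[v_0^{\ell-k}\hat v^k]=O(\varrho^{-\nu})\qquad\text{on }\cC_0,\quad0\leq k\leq\ell .
\end{equation}
For $k=0,1$ these functions are holomorphic at $x=0$, since by Lemma~\ref{lem:Ia} all their Taylor coefficients in $z$ are. For these two values of $k$ the maximum principle extends \eqref{eq:upper} to all of $[0,x_0]$.

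For $G$ itself the $\mu_j$ are bounded and $\mu_0$ is close to $1$. The term $(2z\mu_0)^\ell c_0^{\ell+4}$ of $Q$ then dominates, because all other terms have lower degree in $c_0$. Hence, if $x_0$ and $\varepsilon$ are small enough,
\begin{equation}\label{eq:lower}
G\geq C\varrho^{-\nu}\qquad\text{on }[0,x_0],
\end{equation}
with $C>0$ independent of $\varepsilon$.

\smallskip
\emph{Step 4: the contradiction.} Substituting $\tilde v=v_0\log x+\hat v$ gives
\[
G[\sigma_0]=(\log x)^d\,G+\sum_{k=1}^d(\log x)^{d-k}G_k,
\]
where $G_k$ is a fixed linear combination of the $G[v_0^{\ell-j}\hat v^j]$ with $j\leq k$. In the terms with $G$ and $G_1$ we may shrink the circle to a point, and only the jump of the logarithm along $[0,x_0]$ survives. We bound the other terms directly by \eqref{eq:upper}. Since $\nu>1$,
\[
\int_{\cC_0}G[\sigma_0]\,\dd x=2\pi i\,d\int_0^{x_0}(\log x)^{d-1}G\,\dd x+O\big(\varepsilon^{1-\nu}|\log\varepsilon|^{d-2}\big).
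\]
By \eqref{eq:lower}, the first term has modulus at least a positive constant times $\varepsilon^{1-\nu}|\log\varepsilon|^{d-1}$. So $g$ is unbounded as $z\to\frac12$, and it cannot be a polynomial.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and of its consequences}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:reduce} and Proposition~\ref{prop:inclusion} show that $\cS_\ell$ is contained in the stated space. We have $1\in\cS_\ell$: the problem $(2,2)$, and for $\ell\geq2$ the problem $(\ell,1,\ldots,1)$ with $\ell$ ones, have exactly one solution. Propositions~\ref{prop:inclusion} and~\ref{prop:span} then show that $\cS_\ell$ contains $\int_0^1x^jK^\ell\dd x$ for $0\leq j\leq\ell-2$. The modular description is \eqref{eq:mellin}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Part (1) is the case $\ell=0$.

For (3), consider a holomorphic form of weight $\ell+2$ on $\Gamma_0(4)$ that has rational coefficients and vanishes at $\infty$ and $0$. By Section~\ref{sec:modular} it equals $f_p$ for some $p\in\Q[x]$ of degree at most $\ell/2-1\leq\ell-2$. By \eqref{eq:fricke}, its $L$-value at $\ell+1$ lies in $\cS_\ell$. This applies to cusp forms. It also applies to
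\[
\mathcal E(\tau)-(1+2^{\ell+2})\,\mathcal E(2\tau)+2^{\ell+2}\,\mathcal E(4\tau),
\]
where $\mathcal E$ is the Eisenstein series of level one and weight $\ell+2$ whose coefficient of $q$ is $1$. The $L$-function of this form is $(1-2^{-z})(1-2^{\ell+2-z})\zeta(z)\zeta(z-\ell-1)$. Its value at $\ell+1$ is $\frac12(1-2^{-\ell-1})\zeta(\ell+1)$.

For $\ell=2$ this Eisenstein series is $f_{2,0}$, and we recover the known value $\int_0^1K^2\dd x=\frac72\zeta(3)$. So $\cS_2=\Q+\Q\,\zeta(3)$. By Proposition~\ref{prop:span}, the constant $p_{a(m)}$ is nonzero for infinitely many $m$. Part (2) now follows from the irrationality of $\zeta(3)$ \cite{Ap}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:apery}]
For $a=(2,2,1,1)$ we have $C_a=\pi^2/576$ and
\[
\Phi_a=d_{12}\big(d_{13}d_{23}(d_{12}+d_{14}+d_{24})+d_{14}d_{24}(d_{12}+d_{13}+d_{23})+d_{34}(d_{13}d_{14}+d_{23}d_{24})\big).
\]
Integrating with the help of \eqref{eq:wtwo} gives
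\begin{align*}
\tfrac18\int\Phi_a\,\dd\omega_2\,\dd\omega_2\,\dd\omega_1\,\dd\omega_1={}&\big(15-2(1-x)^3\big)\mu_0^2-\big(32+2(1-x)(2-x)\big)\rho\mu_0\mu_1\\
&+2x(9-x)\mu_1^2+2x\mu_0\mu_2+2(1-x)\rho\mu_1\mu_2-\mu_2^2 .
\end{align*}
By \eqref{eq:mu} we obtain
\[
9I_a=\Big(1-\frac2{x^2}\Big)B^2+\Big(9-5x+\frac2x\Big)KB+3(1-x)(2-x)K^2 .
\]
By \eqref{eq:rec}, $I_a=\Pi'+\frac{25}{96}K^2$ with
\[
288\,\Pi=\Big(\frac{64}x+111+2x\Big)B^2+60\,x(1-x)KB+x(1-x)(117-42x)K^2 .
\]
Since $B(1)=1$, we find $\delta(a)=\frac{59}{96}+\frac{25}{96}\cdot\frac72\zeta(3)$.
\end{proof}

\section{The expected degree}\label{sec:edeg}

Let $a$ consist of $\ell=2m$ ones, so that $n=m+1$. Then $\int\Phi_a\,\dd\omega_1\cdots\dd\omega_1$ is $(2m)!$ times the value of $T_1T_2^{m-2}T_3$ at $c_j=\mu_j$. Put $Y=E^2$ and $Z=B^2/x$. Formula \eqref{eq:mu} and the factorization $T_3=(\mu_0-\mu_2)(\mu_0^2+\mu_0\mu_2-2\mu_1^2)$ give
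\[
T_2=\frac4{\pi^2}(Y-Z),\qquad\frac{T_1T_3}{(1-x)^2}=\frac{64}{\pi^4}\,\frac{EB(E+B)(xE-B)}{x^2(1-x)}=\frac{64}{\pi^4}\,(YZ'-ZY').
\]
Therefore
\begin{equation}\label{eq:In}
I_a=\frac{(2m-1)!}{4^{m-1}\,m!\,(m-2)!}\,(Y-Z)^{m-2}\,(YZ'-ZY').
\end{equation}
This is the counterpart, in our coordinates, of the line integral of \cite{LM}.

\subsection{Four lines}
\begin{proof}[Proof of Theorem~\ref{thm:four}]
For $m=2$, substituting $E=B+(1-x)K$ in \eqref{eq:In} gives
\[
I_a=\frac3{4x^2}\Big(-2B^4+(5x-3)KB^3+(1-x)(4x-1)K^2B^2+x(1-x)^2K^3B\Big).
\]
Let
\[
\Pi=\frac3xB^4+\frac{3(1-x)}xKB^3+\frac{3(1-x)(1-3x)}{4x}K^2B^2-\frac{1-x^2}2K^3B+\frac{x(1-x)(3-5x)}4K^4 .
\]
By \eqref{eq:rec} we have $I_a=\Pi'-\frac12(1-8x+8x^2)K^4$. Since $\Pi(0)=0$ and $\Pi(1)=3$, the first formula follows. For $\ell=4$, the form $f_p$ equals $16f$ when $p=1$ and $256f^*$ when $p=x(1-x)$. So \eqref{eq:mellin} gives the second formula.
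\end{proof}

\begin{rk}
Write $f-128f^*=\sum b_kq^k=q-128q^2+3060q^3-\cdots$. Splitting the integral at $x=\frac12$ gives the geometrically convergent series
\[
\delta_{1,3}=3-\frac{\pi^5}2\sum_{k\geq1}b_k\int_1^\infty e^{-\pi kt}(1+t^4)\,\dd t=1.726231\ldots,
\]
in agreement with the numerical value in \cite{BL}.
\end{rk}

\subsection{The form $f_n$}
Theorem~\ref{thm:edeg} follows from Definition~\ref{df:form} and the next two propositions.

\begin{prop}
The constant term of $f_n$ vanishes at every cusp.
\end{prop}

\begin{proof}
Only the cusp $\frac12$, where $x=\infty$, needs an argument. Up to a scalar, the solution of \eqref{eq:system} without logarithm there is
\[
v_\infty=\big(x^{-1/2}K(1/x),\ x^{1/2}E(1/x)\big).
\]
The differential $f_p\,\dd\tau$ is a constant times $pK^\ell\dd x$, and expanding $\theta^2$ at the cusp $\frac12$ replaces $v_0$ by a multiple of $v_\infty$. So the constant term of $f_p$ at this cusp is a multiple of the residue of $(pK^\ell)[v_\infty^\ell]\,\dd x$ at infinity.

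We have $Y[v_\infty^2]=Z(1/x)$ and $Z[v_\infty^2]=Y(1/x)$, and both are holomorphic at infinity. By \eqref{eq:In}, so is the differential $I_a[v_\infty^\ell]\,\dd x$. Since $\ell$ is even, $\Pi_a[v_\infty^\ell]$ is meromorphic at infinity, and its differential has no residue. Hence the residue for $p=p_n$ is zero.
\end{proof}

\begin{prop}
For every $n\geq3$ we have $p_n\neq0$.
\end{prop}

\begin{proof}
We integrate \eqref{eq:In} along the unit circle, with $(K,B)$ replaced by an arbitrary solution $v$. Put $\rho=e^{2i\alpha}$ and $t=\tan\alpha\in(0,\infty)$. Both ends of the path lie at $x=1$. Define $U$ and $V$ by
\[
E[v]=U+iV,\qquad B[v]/\rho=U-iV .
\]
Then \eqref{eq:system} becomes
\begin{equation}\label{eq:UV}
\frac{\dd U}{\dd t}=-\frac{tU+V}{1+t^2},\qquad\frac{\dd V}{\dd t}=\frac{tU+V}{t(1+t^2)},
\end{equation}
and $I_a[v^\ell]\,\dd x$ is a nonzero constant times
\[
\varpi:=(UV)^{m-2}(U^2+V^2)(U\,\dd V-V\,\dd U).
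\]

In the rest of the proof a prime denotes $\dd/\dd t$. The solutions of \eqref{eq:UV} are the pairs $(h-th',h')$, where $t(1+t^2)h''+(t^2-1)h'-th=0$. Two solutions of this equation are
\[
h_0(t)=\frac\pi4\,t^2\,{}_2F_1\big(\tfrac12,\tfrac32;2;-t^2\big)=\int_0^{\pi/2}\frac{t^2\sin^2\phi}{\sqrt{1+t^2\sin^2\phi}}\,\dd\phi,\qquad h_\infty(t)=t\,h_0(1/t).
\]
Differentiating under the integral sign, we see that
\begin{equation}\label{eq:ratios}
1<\frac{th_0'}{h_0}<2,\qquad\text{hence}\qquad k:=-\frac{th_\infty'}{h_\infty}\in(0,1).
\end{equation}
The exponents of the equation at $t=0$ are $0$ and $2$. So for every solution $U(0)$ exists, $V(0)=0$, and $\varpi$ is integrable near $0$. The solution without logarithm at $0$ is $h_0$, and it has $U(0)=0$. The symmetry $t\mapsto1/t$, $U\leftrightarrow V$ of \eqref{eq:UV} gives the corresponding facts at $t=\infty$.

Suppose that $p_n=0$. Then $\Pi_a[v^\ell]$ is a primitive of $I_a[v^\ell]\,\dd x$, so it has a limit at $t=0$. Its expansion in powers of $t$ and $\log t$ therefore has no unbounded term, and the limit is unchanged by the local monodromy. This monodromy is unipotent and nontrivial, so an invariant form of degree $\ell$ in $v$ is a multiple of $U(0)^\ell$. The same argument applies at the other end. Thus there are constants $b_0,b_\infty$ such that
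\begin{equation}\label{eq:cobound}
\int_0^\infty\varpi=b_0\,U(0)^\ell+b_\infty V(\infty)^\ell\qquad\text{for every solution.}
\end{equation}

Apply this to $h_\infty+\epsilon h_0$ and differentiate at $\epsilon=0$. The right side gives $0$, because $U(0)$ does not depend on $\epsilon$ and $V(\infty)^\ell=O(\epsilon^\ell)$.

To compute the left side, let from now on $(U,V)$ correspond to $h_\infty$ and $(U_0,V_0)$ to $h_0$. In the plane we have $\dd\varpi=2m\,(UV)^{m-2}(U^2+V^2)\,\dd U\wedge\dd V$. In Cartan's formula there is no boundary term, since $(U_0,V_0)$ vanishes at $0$ and $(U,V)$ vanishes at $\infty$. Using \eqref{eq:UV}, the derivative is
\[
2m\int_0^\infty(UV)^{m-2}(U^2+V^2)(U_0\,\dd V-V_0\,\dd U)=2m\int_0^\infty(UV)^{m-2}\,W\,\dd(UV),
\]
where $W:=h_0\,(U^2+V^2)/(U-tV)$.

We have $U=(1+k)h_\infty$ and $tV=-kh_\infty$, so $UV<0$ and $W>0$. By \eqref{eq:UV} and \eqref{eq:ratios},
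\[
\frac{tW'}W=\frac{th_0'}{h_0}-\frac k{1+2k}-\frac{2k}{1+2k}\cdot\frac{(1+k)^2t^2-k(1+k)}{(1+k)^2t^2+k^2}>1-\frac{3k}{1+2k}>0 .
\]
So $W$ is strictly increasing. It is bounded, because $h_0=O(t)$ and $h_\infty=O(1/t)$ at infinity. Since $UV$ vanishes at both ends, integration by parts turns the derivative into
\[
-\frac{2m}{m-1}\int_0^\infty(UV)^{m-1}\,\dd W\neq0 .
\]
This contradicts \eqref{eq:cobound}.
\end{proof}

\end{document}
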